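\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\jz}{\langle z\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{\bf The sharp Gevrey class for the zero-viscosity limit with the Navier friction boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
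\maketitle

\begin{abstract}
We study the boundary layer expansion for the Navier-Stokes equations with viscosity $\e^2$ in a half space, under the friction law $\pa_yu^\e=\beta\e^{-\gamma}u^\e$. Tao, Wang and Zhang justified it in two dimensions, for a short time, in the Gevrey class $1/\gamma$. For every $\gamma\in(0,1)$, in two and three dimensions, we prove that in the Gevrey classes $s<1/\gamma$ it holds throughout the lifespan of the Euler solution. We also prove that the index $1/\gamma$ is optimal for every $\gamma\in(0,1]$. In the periodic half plane, the expansion can fail in arbitrarily short time for zero initial velocity and a force which is independent of $\e$ and belongs to every Gevrey class $s>1/\gamma$.
\end{abstract}

\section{Introduction}

Let $d\in\{2,3\}$ and $\Omega=\Gamma\times\R_+$, where $\Gamma=\R^{d-1}$ or $\T^{d-1}$ and $\T=\R/2\pi\mathbb Z$. We study the Navier-Stokes equations
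\begin{equation}\label{NS}
\left\{\begin{aligned}
&\pa_tU^\e+U^\e\cdot\nabla U^\e+\nabla p^\e=\e^2\Delta U^\e+f,\qquad \dv U^\e=0,\\
&v^\e=0,\qquad \pa_yu^\e=\beta\e^{-\gamma}u^\e\qquad\text{on } y=0.
\end{aligned}\right.
\end{equation}
Here $(x,y)\in\Omega$, the velocity $U^\e=(u^\e,v^\e)$ is split into its tangential and normal parts, $f$ is a force, and $\beta$ is a real constant. The formal limit as $\e\to0$ is a solution $U^e=(u^e,v^e)$ of the Euler equations
\begin{equation}\label{E}
\pa_tU^e+U^e\cdot\nabla U^e+\nabla p^e=f,\qquad \dv U^e=0,\qquad v^e|_{y=0}=0.
\end{equation}
For $0<\gamma<1$, Wang, Wang and Xin \cite{WWX} derived the formal expansion
\begin{equation}\label{exp}
U^\e(t,x,y)=U^e(t,x,y)+\e^{1-\gamma}\big(u^p(t,x,y/\e),0\big)+o(\e^{1-\gamma}).
\end{equation}
With a bar denoting the trace on the boundary, the profile solves the linear equation
\begin{equation}\label{P}
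\left\{\begin{aligned}
&\pa_tu^p+\overline{u^e}\cdot\nabla_xu^p+u^p\cdot\nabla_x\overline{u^e}+z\,\overline{\pa_yv^e}\,\pa_zu^p=\pa_z^2u^p,\\
&\pa_zu^p|_{z=0}=\beta\overline{u^e},\qquad u^p|_{z=\infty}=0,\qquad u^p|_{t=0}=0.
\end{aligned}\right.
\end{equation}

When $\gamma=0$, Sobolev regularity suffices both for the limit and for the expansion \cite{CMR,IS,MR}. At the other extreme, for the no-slip condition, the Prandtl expansion was justified for analytic data by Sammartino and Caflisch \cite{SC}, and near concave profiles in a Gevrey class by G\'erard-Varet, Maekawa and Masmoudi \cite{GMM}. Its instability was proved by Grenier \cite{G} and by Grenier and Nguyen \cite{GN}.

For friction depending on the viscosity, Paddick \cite{Pa} proved convergence in $L^2$ when $\gamma<2$, and Nguyen \cite{Ng} treated $\gamma=2$ for analytic data. Recently Demmel \cite{De} obtained strong convergence of the vorticity in Lebesgue spaces for small $\gamma$. These results do not identify the layer. The expansion itself was justified by Tao, Wang and Zhang \cite{TWZ} in $\R^2_+$, on a short time interval, for data in the Gevrey class $1/\gamma$ with $0<\gamma\le1$. Their theorem assumes an approximate solution with Gevrey bounds. They construct it for $\gamma=\frac12,1$, by a method that applies to rational $\gamma$.

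In the negative direction, Paddick \cite{Pa} and Quarisa and Rodrigo \cite{QR1,QR2} proved the instability of layers of amplitude one, with data depending on $\e$. As noted in \cite{QR1}, this contradicts the expansion only when $\gamma\ge1$. To our knowledge, for $0<\gamma<1$ it was not known whether the Gevrey hypothesis or the restriction to short times in \cite{TWZ} is needed.

Our aim is to show that $1/\gamma$ is the threshold for both questions. Below this index the expansion holds on the whole lifespan of the Euler flow, with no stability assumption on the layer. Above it the expansion can fail instantly.

\section{Error equations, functional spaces and main results}

In this section we fix the notation, state the two theorems, and reduce the first one to three propositions. Throughout the paper,
\[
\kappa=\e^{-\gamma},\qquad \delta=\e\kappa=\e^{1-\gamma}.
\]
These are the sizes of the vorticity and of the velocity in the layer.

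\subsection{The error equations}

A field $W=(W_h,W_d)$ is called \emph{admissible} if $\dv W=0$ and $W_d|_{y=0}=0$. Let $\PP$ be the orthogonal projection of $L^2$ onto the admissible fields, and let $\QQ=I-\PP$. We set
\[
\cL W=\pa_tW+U^e\cdot\nabla W+W\cdot\nabla U^e-\e^2\Delta W,\qquad
\cB W=(\pa_yW_h-\beta\kappa W_h)|_{y=0}.
\]
The difference $W=U^\e-U^e$ is admissible and satisfies
\begin{equation}\label{err}
\cL W+\nabla p=\e^2\Delta U^e-W\cdot\nabla W,\qquad \cB W=-\cB U^e,\qquad W|_{t=0}=W_0.
\end{equation}
All solutions below are admissible and belong to $L^\infty_tL^2\cap L^2_tH^1$.

\subsection{Truncated Gevrey spaces}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. A field belongs to $G^s$ if, for some $A_0$,
\begin{equation}\label{Gs}
\|\pa^\alpha U\|_2\le A_0^{|\alpha|+1}|\alpha|!^s\qquad\text{for all }\alpha\in\mathbb N^d.
\end{equation}
Following \cite{MR,TWZ}, we use conormal derivatives. Let $\varphi(y)=\frac14(1-e^{-y})$, so that $0\le\varphi,\varphi'\le\frac14$ and $\varphi\le y/4$. For $W$ on $\Omega$ and $g$ on $\Gamma$, put
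\[
D^\alpha=\varphi^{\alpha_d}\pa^\alpha,\qquad
\|W\|_{n,p}=\max_{|\alpha|\le n}\|D^\alpha W\|_p,\qquad
|g|_n=\max_{|\alpha|\le n}\|\pa_x^\alpha g\|_{L^2(\Gamma)}.
\]
Let $s>1$ and
\[
c_n(t)=A^n\,n!^s\,e^{\lambda(n+1)t}.
\]
The constants $A\ge2$ and $\lambda\ge1$ will be fixed independently of $\e$. For an integer $N\ge10$, with suprema over $t\in[0,T]$, define
\begin{align*}
\|W\|_{X_N}&=\sup_t\Big(\max_{n\le N}\frac{\|W\|_{n,2}}{c_n}+\e^{\frac12}\max_{n\le N-4}\frac{\|W\|_{n,\infty}}{c_{n+4}}\Big),\\
\|F\|_{Y_N}&=\sup_t\max_{n\le N}\frac{\|F\|_{n,2}}{(n+1)c_n},\qquad
|g|_{Y_N}=\sup_t\max_{n\le N}\frac{|g|_{n+1}}{c_n},\\
[W]&=\sup_t\big(\e\|\nabla W\|_2+\e^{\frac32}\|\nabla W\|_\infty\big).
\end{align*}
Constants denoted by $C$ or $c$ never depend on $\e$, $N$ or the order of differentiation.

\subsection{Main results}

We use the following assumptions, with constants independent of $\e$.

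\begin{itemize}
\item[(H1)] $U^e$ solves \eqref{E} on $[0,T]$ with $f\in L^\infty(0,T;L^2)$, and satisfies \eqref{Gs} uniformly in $t$.

\item[(H2)] $U^\e(0)=U^e(0)+W_0$, where $W_0$ is admissible and
\[
\sum_{i=0}^2\|(\e\pa_y)^iW_0\|_{n,2}\le\delta\e^{\frac12}A_0^{n+1}n!^s\qquad\text{for all }n.
\]

\item[(H3)] $U^a=U^e+W^a$, where $W^a\in L^\infty(0,T;H^1)$ is admissible and $W^a(0)=W_0$. The field $U^a$ solves the first line of \eqref{NS} with force $f+R^a$. For some $q>0$, every $m$ and every $t\le T$,
\[
\|W^a\|_{m,2}+\e^{\frac12}\|W^a\|_{m,\infty}\le C_m\delta\e^{\frac12},\qquad
\|R^a\|_{m,2}+\e^{\frac32}|\cB U^a|_m\le C_m\e^q.
\]
\end{itemize}

The main case of (H2) is $W_0=0$, but an initial layer of the natural size is allowed. No compatibility condition is imposed. The constants $C_m$ in (H3) may grow arbitrarily fast with $m$.

\begin{Theorem}\label{main}
Let $d\in\{2,3\}$, $\beta\in\R$, $0<\gamma<1$ and $1<s\le1/\gamma$. Assume (H1) and (H2). There is $T_*\in(0,T]$ independent of $\e$, with
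\[
T_*=T\qquad\text{if } s<1/\gamma,
\]
such that for small $\e$ the system \eqref{NS} has a unique solution in $L^\infty(0,T_*;H^1\cap L^\infty)$, and the following estimates hold on $[0,T_*]$.
\begin{itemize}
\item[(a)] For every $U^a$ satisfying (H3),
\[
\|U^\e-U^a\|_2+\e^{\frac12}\|U^\e-U^a\|_\infty+\e\|\nabla(U^\e-U^a)\|_2\le C\e^q.
\]
\item[(b)] If $W_0=0$, then $\mathcal E=U^\e-U^e-\e^{1-\gamma}(u^p(t,x,y/\e),0)$ satisfies
\[
\e^{-\frac12}\|\mathcal E\|_2+\|\mathcal E\|_\infty\le C(\e^{2-2\gamma}+\e).
\]
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{sharp}
Let $\Omega=\T\times\R_+$, $\beta\ne0$ and $0<\gamma\le1$.
\begin{itemize}
\item[(a)] Let $1\le B_m\to\infty$, and let $\mu(\e)>0$ tend to $0$ with $\e$. There is an admissible field $U^e$ on $[0,1]\times\Omega$, independent of $\e$, with $U^e(0)=0$ and
\begin{equation}\label{class}
\sup_t\|\pa_t^j\pa^\alpha U^e\|_2\le C_jB_{|\alpha|}^{|\alpha|}\,|\alpha|!^{1/\gamma}\qquad\text{for all }j,\alpha,
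\end{equation}
which has the following property. Let $f=\pa_tU^e+U^e\cdot\nabla U^e$, and let $U^\e$ solve \eqref{NS} with $U^\e(0)=0$. Then, for some $\e_n\to0$ and $t_n'\to0$,
\begin{equation}\label{fail}
\|(v^{\e_n}-v^e)(t_n')\|_\infty\ge\mu(\e_n)\,\e_n^{1-\gamma}.
\end{equation}
\item[(b)] For each $t_*\in(0,1)$, statement (a) also holds with $t'_n\to t_*$ and with a positive constant in place of $\mu(\e_n)$.
\item[(c)] Let $\gamma<1$, $f=0$, $U^e=0$ and $T=1$, and let $1/\e$ run through the large integers. There are $W_0$ satisfying (H2) with $s=1/\gamma$, fields $U^a$ satisfying (H3) for every $q$, and times $t_\e\le1$, such that
\[
\|(U^\e-U^a)(t_\e)\|_\infty\ge c\,\e^{1-\gamma}.
\]
If (H2) is required only for every $s>1/\gamma$, one can have $t_\e\to0$.
\end{itemize}
\end{Theorem}

\begin{Remark}
Kukavica and Vicol \cite{KV} proved that the unforced Euler solution in $\R^3_+$ with datum in $G^s$ is bounded in $G^s$ on every compact subinterval of its Sobolev lifespan. Their proof also applies in $\R^2_+$, where the lifespan is infinite. Hence in the setting of \cite{TWZ}, the expansion \eqref{exp} holds on \emph{every} interval $[0,T]$ for all data in $G^s$ with $s<1/\gamma$, and in particular for analytic data. For $s=1/\gamma$ we obtain the short-time expansion for all real $\gamma\in(0,1)$, and also for $d=3$. We measure the error in $H^1\cap L^\infty$, whereas \cite{TWZ} uses a Gevrey norm.
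\end{Remark}

\begin{Remark}
Take $B_m=\log(e+m)$. Then $U^e$, $f$ and all their time derivatives are bounded in $G^s$ for every $s>1/\gamma$. Theorem \ref{main}(b) would give $\|v^\e-v^e\|_\infty\le C(\delta+\e^\gamma)\delta$, which contradicts \eqref{fail} if $\mu$ decays slowly. So the index $1/\gamma$ cannot be increased, and $C^\infty$ regularity does not suffice. By Theorem \ref{sharp}(c), one cannot always take $T_*=T$ when $s=1/\gamma$.

The examples are periodic in $x$. Parts (a) and (b) use a force, and part (c) uses an initial layer. We do not know whether the expansion can fail when both $f=0$ and $W_0=0$.
\end{Remark}

\subsection{Proof of Theorem \ref{main}}

We solve \eqref{err} by Picard iteration, linearizing only around the Euler flow. Each step gains a factor $\delta$ and loses one conormal derivative. Stopping after about $\delta^{-1/(s-1)}$ steps leaves an exponentially small residual, as in the optimal truncation used in averaging theory \cite{Ne}. The layer can amplify this residual by at most $e^{C\kappa t}$. The two exponents balance exactly when $s=1/\gamma$.

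We use Propositions \ref{bil}, \ref{lin} and \ref{app}, which are proved in Sections 3--5.

First we fix $A$. Use (H1), (H2), the Leibniz rule, the trace inequality and the inequalities \eqref{prod}, \eqref{sob} below. They give $[W_0]\le C\delta\e^{1/2}$, and a constant $A_1\ge1$ such that
\begin{gather}
\|U^e\|_{n+1,\infty}+\|\nabla U^e\|_{n,\infty}\le CA_1^nn!^s,\label{A1}\\
\|W_0\|_{n,2}+\e^{\frac12}\|W_0\|_{n,\infty}+\|\e^2\Delta U^e-\cL W_0\|_{n,2}+\e^{\frac32}|\cB(U^e+W_0)|_{n+1}\le C\delta\e^{\frac12}A_1^nn!^s.\label{A2}
\end{gather}
Here $W_0$ is regarded as constant in time, and fixed shifts of $n$ are absorbed in $A_1$. We take $A=2A_1$, and $\lambda$ from Proposition \ref{lin}.

\medskip\noindent{\bf Step 1. An exponentially accurate solution.}
Let $W^0=0$, and define $W^{j+1}$ by
\[
\cL W^{j+1}+\nabla p=\e^2\Delta U^e-W^j\cdot\nabla W^j,\qquad \cB W^{j+1}=-\cB U^e,\qquad W^{j+1}(0)=W_0.
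\]
For a small constant $\eta_0$, put
\[
N=\lfloor(\eta_0/\delta)^{1/(s-1)}\rfloor,\qquad J=\lfloor N/2\rfloor,\qquad Z^j=W^{j+1}-W^j.
\]
We claim that
\begin{equation}\label{geom}
\|Z^j\|_{X_{N-j}}+[Z^j]\le2^{-j}C_1\delta\e^{\frac12},\qquad0\le j\le J.
\end{equation}
For $j=0$, apply Proposition \ref{lin} to $W^1-W_0$ and use \eqref{A2}. This fixes $C_1$ independently of $N$. For $j\ge1$, the field $Z^j$ has zero initial and boundary data and source $-R^j$, where
\[
R^j=Z^{j-1}\cdot\nabla W^j+W^{j-1}\cdot\nabla Z^{j-1}.
\]
By induction, $W^j$ and $W^{j-1}$ have norm at most $2C_1\delta\e^{1/2}$ in $X_{N-j+1}$. Proposition \ref{bil} yields
\[
\|R^j\|_{Y_{N-j}}\le CC_1\delta N^{s-1}\|Z^{j-1}\|_{X_{N-j+1}}\le CC_1\eta_0\|Z^{j-1}\|_{X_{N-j+1}}.
\]
For $\eta_0$ small, Proposition \ref{lin} now gives \eqref{geom}.

The field $V=U^e+W^J$ has the same initial value as $U^\e$. It solves \eqref{NS}, including the boundary conditions, with force $f+R^J$. Moreover
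\begin{equation}\label{V}
\|V\|_\infty\le C,\qquad\|\nabla V\|_\infty\le C\kappa,\qquad\|R^J\|_{Y_{N-J}}\le C2^{-J}.
\end{equation}

\medskip\noindent{\bf Step 2. The exact solution.}
We look for $U^\e=V+Z$, where
\[
\pa_tZ-\e^2\Delta Z+(V+Z)\cdot\nabla Z+Z\cdot\nabla V+\nabla p=-R^J,\qquad\cB Z=0,\qquad Z(0)=0.
\]
The trace inequality $\|\overline Z\|_{L^2(\Gamma)}^2\le2\|Z\|_2\|\pa_yZ\|_2$ controls the friction term in the energy identity, for either sign of $\beta$. Hence \eqref{V} gives
\[
\|Z(t)\|_2\le Ce^{C\kappa t}2^{-J}.
\]
Now $J\ge c\kappa^\vartheta$ with $\vartheta=\frac{1-\gamma}{\gamma(s-1)}$. If $s<1/\gamma$, then $\vartheta>1$ and we take $T_*=T$. If $s=1/\gamma$, then $\vartheta=1$ and we take $T_*$ small. In both cases, as long as $Z$ exists and $t\le T_*$,
\begin{equation}\label{Z2}
\|Z\|_2+\|R^J\|_2\le e_0:=Ce^{-c\kappa}.
\end{equation}

Let $\Lambda=\e^{-2}-\PP\Delta$ act on admissible $H^2$ fields with $\cB Z=0$. This operator is self-adjoint. For small $\e$ its quadratic form is at least $\frac12(\e^{-2}\|Z\|_2^2+\|\nabla Z\|_2^2)$. The Stokes estimate with Neumann datum $\beta\kappa\overline{Z_h}$ therefore gives
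\[
\|Z\|_{H^2}\le C(\|\PP\Delta Z\|_2+\kappa\|Z\|_{H^1})\le C\|\Lambda Z\|_2.
\]
By interpolation,
\[
\|Z\|_\infty\le C\|Z\|_{H^{7/4}}\le C\|\Lambda^{7/8}Z\|_2,\qquad
\|\nabla Z\|_2\le C\|Z\|_2^{3/7}\|\Lambda^{7/8}Z\|_2^{4/7}.
\]
A contraction argument produces $Z$ locally in time with values in $D(\Lambda^{7/8})$. It can be continued while $Q(t)=\sup_{t'\le t}\|\Lambda^{7/8}Z(t')\|_2$ stays bounded. As long as $\|Z\|_\infty\le1$, Duhamel's formula and $\|\Lambda^{7/8}e^{-t\e^2\Lambda}\|\le(\e^2t)^{-7/8}$ give
\[
Q\le C\e^{-7/4}\big(\kappa e_0+e_0^{3/7}Q^{4/7}\big),\qquad\text{hence}\qquad Q\le C\e^{-5}e_0.
\]
By continuity, $Z$ exists on $[0,T_*]$ and is smaller than every power of $\e$ in $H^1\cap L^\infty$. Uniqueness follows from the energy inequality.

\medskip\noindent{\bf Step 3. Comparison with $U^a$.}
The field $E=V-U^a$ satisfies
\[
\cL E+\nabla p=R^J-R^a-E\cdot\nabla W^J-W^a\cdot\nabla E,\qquad\cB E=-\cB U^a,\qquad E(0)=0.
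\]
For each fixed $m\ge10$ and small $\e$, Propositions \ref{bil} and \ref{lin} give
\[
\|E\|_{X_m}+[E]\le C_m\big(\delta\|E\|_{X_{m+1}}+\e^q\big).
\]
Also $\|E\|_{X_m}\le C_m$, by \eqref{geom} and (H3). Iterating $\lceil q/(1-\gamma)\rceil$ times, we obtain $\|E\|_{X_{10}}+[E]\le C\e^q$. Together with Step 2, this proves (a). Part (b) follows from (a) and Proposition \ref{app}. \qed

\section{Nonlinear estimates in truncated Gevrey spaces}

Let $V$ be admissible and $p\in\{2,\infty\}$. Then
\[
\|\varphi^{-1}D^\alpha V_d\|_p\le C\|V\|_{|\alpha|+1,p}.
\]
Indeed, if $\alpha_d\ge1$, then $\varphi^{-1}D^\alpha V_d=-\sum_{i<d}D^{\alpha-e_d+e_i}V_i$. If $\alpha_d=0$, use Hardy's inequality and $\pa_yV_d=-\dv_xV_h$. The Leibniz rule reads
\begin{equation}\label{leib}
D^\alpha(V\cdot\nabla W)=\sum_{\alpha'\le\alpha}\binom\alpha{\alpha'}\Big(\sum_{i<d}D^{\alpha'}V_i\,D^{\alpha-\alpha'+e_i}W+\frac{D^{\alpha'}V_d}{\varphi}\,D^{\alpha-\alpha'+e_d}W\Big).
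\end{equation}
For $|\alpha|=n$ we have $\sum_{|\alpha'|=j}\binom\alpha{\alpha'}=\binom nj$, and so
\begin{equation}\label{prod}
\|D^\alpha(V\cdot\nabla W)\|_2\le C\sum_{j=0}^n\binom nj\min\big\{\|V\|_{j+1,\infty}\|W\|_{n-j+1,2},\ \|V\|_{j+1,2}\|W\|_{n-j+1,\infty}\big\}.
\end{equation}
We also have $\pa_yD^\alpha=D^\alpha\pa_y+\alpha_d\varphi'D^{\alpha-e_d}\pa_y$. The embedding $H^2(\Gamma)\subset L^\infty$ and the one-dimensional Sobolev inequality in $y$ then give
\begin{equation}\label{sob}
\|W\|_{n,\infty}^2\le C\|W\|_{n+2,2}\big(\|\pa_yW\|_{n+2,2}+n\|\pa_yW\|_{n+1,2}\big).
\end{equation}

\begin{Proposition}\label{bil}
If $V$ is admissible and $N\ge11$, then
\[
\|V\cdot\nabla W\|_{Y_{N-1}}\le C\e^{-\frac12}N^{s-1}\|V\|_{X_N}\|W\|_{X_N}.
\]
\end{Proposition}

\begin{proof}
Let $|\alpha|=n\le N-1$. In \eqref{prod}, put the factor with fewer derivatives in $L^\infty$. This is allowed because $n/2+1\le N-4$. We get
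\[
\|D^\alpha(V\cdot\nabla W)\|_2\le C\e^{-\frac12}\|V\|_{X_N}\|W\|_{X_N}\sum_{j\le n/2}\binom njc_{j+5}c_{n-j+1}.
\]
Each summand is at most $A^6e^{7\lambda T}(j+5)^{5s}\binom nj^{1-s}(n+1)^sc_n$. Since $\binom nj\ge2^j$ for $j\le n/2$ and $s>1$, the sum is at most $C(n+1)^sc_n\le CN^{s-1}(n+1)c_n$.
\end{proof}

\section{Linear estimates in truncated Gevrey spaces}

This section is devoted to the problem
\begin{equation}\label{L}
\cL W+\nabla p=F,\qquad\cB W=g,\qquad W(0)=0.
\end{equation}

\begin{Proposition}\label{lin}
Let $U^e$ be admissible and satisfy \eqref{A1} on $[0,T]$, and let $A=2A_1$. There are $\lambda,C,\e_0$ such that, for all $\e\le\e_0$ and $N\ge10$, the solution of \eqref{L} satisfies
\[
\|W\|_{X_N}+[W]\le CK,\qquad K:=\|F\|_{Y_N}+\e^{\frac32}|g|_{Y_N}.
\]
\end{Proposition}

We may assume that $U^e,F,g$ are smooth with all derivatives in $L^2$, and that $F,g$ vanish near $t=0$. To see this, mollify $U^e$ in time, delay $F,g$ in time, replace $F(x,y)$ by $F(x,y+r)$ with $r>0$ small, and average over such translations and over translations in $x$. Since $c_n$ and $\varphi$ are increasing, $K$ does not increase, and the estimate passes to the weak limit. For the regularized data all compatibility conditions hold. So $W$ is smooth, and the quantities below are finite.

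In this section we write $n=|\alpha|$ and $k=\alpha_d$.

\subsection{Pressure estimate}

\begin{Lemma}\label{pres}
We have $\nabla p=\QQ(F-2W\cdot\nabla U^e)+\e^2\nabla P$ with $\nabla P=\QQ\Delta W$. Moreover $\|\QQ H\|_{n,2}\le6\|H\|_{n,2}$ for every $n$ and every smooth $H$, and
\begin{equation}\label{stokes}
\e^2\|D^\alpha\nabla P\|_2\le C\e^2|g|_{n+1}+C\delta\sum_{i<d}\e\|D^{\alpha+k(e_i-e_d)}\nabla W\|_2.
\end{equation}
\end{Lemma}

\begin{proof}
The formula holds because $\pa_tW$ and $U^e\cdot\nabla W-W\cdot\nabla U^e$ are admissible.

Let $E=\QQ H$. If $k=0$, then $\|D^\alpha E\|_2\le\|D^\alpha H\|_2$. If $k\ge1$, use $\pa_yE_h=\nabla_xE_d$ and $\pa_yE_d=\dv H-\dv_xE_h$. Since $\varphi\le\frac14$ and $d\le3$,
\[
\|D^\alpha E\|_2\le\frac14\sum_{i<d}\|D^{\alpha-e_d+e_i}E\|_2+3\|H\|_{n,2}\le\frac12\|E\|_{n,2}+3\|H\|_{n,2}.
\]
This proves the bound for $\QQ$.

The function $P$ is harmonic, and $\overline{\pa_yP}=\overline{\pa_y^2W_d}=-\dv_x(g+\beta\kappa\overline{W_h})$. Its Fourier transform in $x$ is therefore proportional to $e^{-|\xi|y}$, and
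\[
\|\nabla P\|_2\le\big\||\nabla_x|^{\frac12}(g+\beta\kappa\overline{W_h})\big\|_{L^2(\Gamma)}\le C|g|_1+|\beta|\kappa\|\nabla W\|_2.
\]
The same holds after tangential differentiation. Each $\pa_y$ acts as $-|\xi|$, and $\varphi^{2k}|\xi|^{2k}\le\sum_{i<d}\xi_i^{2k}$. This gives \eqref{stokes}.
\end{proof}

\subsection{Velocity estimate}

Let $M$ be the least constant such that
\begin{equation}\label{M}
\|D^\alpha W(t)\|_2^2+\e^2\int_0^t\|D^\alpha\nabla W\|_2^2\le M^2c_n(t)^2\qquad(n\le N,\ t\le T).
\end{equation}
We show that $M\le CK$. In this subsection the constants do not depend on $\lambda$. Apply $\pa^\alpha$ to \eqref{L}, multiply by $\varphi^{2k}\pa^\alpha W$ and integrate.

\medskip\noindent{\bf Step 1. The viscous term.}
Integration by parts gives $\e^2\|D^\alpha\nabla W\|_2^2$ and one further term. If $k\ge1$, its modulus is
\[
2k\e^2\Big|\int\varphi'D^\alpha\pa_yW\cdot D^{\alpha-e_d}\pa_yW\Big|\le\frac{\e^2}4\|D^\alpha\nabla W\|_2^2+\frac{n^2\e^2}4\|D^{\alpha-e_d}\nabla W\|_2^2.
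\]
If $k=0$, it is a boundary term. By $\e^2\kappa\le\e$ and the trace inequality,
\begin{equation}\label{bdry}
\e^2\Big|\int_\Gamma\pa^\alpha(g+\beta\kappa\overline{W_h})\cdot\pa^\alpha\overline{W_h}\Big|\le\e^3|g|_n^2+\frac{\e^2}4\|D^\alpha\nabla W\|_2^2+C\|D^\alpha W\|_2^2.
\end{equation}

\medskip\noindent{\bf Step 2. The transport term.}
Use \eqref{leib} with $V=U^e$. The term $\alpha'=0$ contributes $-k\int v^e\varphi'\varphi^{-1}|D^\alpha W|^2$, whose modulus is at most $CnM^2c_n^2$. For $1\le j\le n$ we have $\binom nj\ge n-j+1$. So the other terms have total $L^2$ norm at most
\[
CM\sum_{j=1}^n\binom njA_1^jj!^sc_{n-j+1}\le CMc_n\sum_{j=1}^n2^{-j}\binom nj^{1-s}(n-j+1)^s\le CnMc_n.
\]

\medskip\noindent{\bf Step 3. The remaining terms.}
In the same way,
\[
\|W\cdot\nabla U^e\|_{n,2}\le CM\sum_{j=0}^n\binom njA_1^jj!^sc_{n-j}\le CMc_n.
\]
Also $\|F\|_{n,2}\le(n+1)Kc_n$. By Lemma \ref{pres}, the first part of the pressure is bounded by the sum of these two bounds, up to a constant. The second part satisfies
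\begin{equation}\label{stokes2}
\int_0^t\e^4\|D^\alpha\nabla P\|_2^2\le CK^2\int_0^tc_n^2+C\delta^2M^2c_n(t)^2.
\end{equation}

After integration in time, the left side of \eqref{M} is thus at most
\[
\frac{n^2}2M^2c_{n-1}(t)^2+C(M^2+K^2)\int_0^t(n+1)c_n^2+C\delta^2M^2c_n(t)^2,
\]
where the first term is absent for $n=0$. Now $nc_{n-1}\le c_n/A$ and $\int_0^t(n+1)c_n^2\le c_n(t)^2/(2\lambda)$. Hence
\[
M^2\le\Big(\frac18+\frac C\lambda+C\delta^2\Big)M^2+\frac C\lambda K^2.
\]
We fix $\lambda$ large and $\e_0$ small, and obtain $M\le CK$. No restriction on $T$ was needed.

\subsection{Estimate of the normal derivative}

Let $G=(\pa_t-\e^2\pa_y^2)W_h$. The equation, \eqref{M} and \eqref{stokes2} give, for $n\le N-2$,
\begin{equation}\label{G}
\|D^\alpha G\|_2\le CKc_{n+2}+\e^2\|D^\alpha\nabla P\|_2,\qquad\int_0^t\|D^\alpha G\|_2^2\le CK^2c_{n+2}(t)^2.
\end{equation}
The function $\theta=(\e\pa_y-\beta\delta)W_h$ solves
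\[
(\pa_t-\e^2\pa_y^2)\theta=(\e\pa_y-\beta\delta)G,\qquad\theta|_{y=0}=\e g,\qquad\theta(0)=0.
\]
Write $\theta=\theta_1+\theta_2$, where $\theta_1$ carries the boundary datum and $\theta_2$ the source.

\medskip\noindent{\bf Step 1. Estimate of $\theta_1$.}
We have
\[
\theta_1=\e\int_0^t\mathcal H\Big(\frac y{\e\sqrt{t-t'}}\Big)g(t',x)\frac{dt'}{t-t'},\qquad\mathcal H(z)=\frac{ze^{-z^2/4}}{2\sqrt\pi}.
\]
Cauchy's estimate on the disc of radius $z/4$ about $z$ gives $(z/4)^k|\mathcal H^{(k)}(z)|\le Ck!\,ze^{-z^2/8}$. Since $\varphi\le y/4$,
\[
\|D^\alpha\theta_1\|_2\le Ck!\,\e^{\frac32}\int_0^t(t-t')^{-\frac34}|g(t')|_{n-k}\,dt'\le CKc_n.
\]

\medskip\noindent{\bf Step 2. Estimate of $\theta_2$.}
Repeat the weighted energy estimate, integrating by parts in the term $\e\pa_yG$. No boundary term occurs. With $I_1=\e\|D^\alpha\pa_y\theta_2\|_2$ and $I_2=k\e\|D^{\alpha-e_d}\pa_y\theta_2\|_2$, we find
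\[
\frac12\frac d{dt}\|D^\alpha\theta_2\|_2^2+I_1^2\le\frac12I_1I_2+\|D^\alpha G\|_2\Big(I_1+\frac12I_2+|\beta|\|D^\alpha\theta_2\|_2\Big).
\]
Therefore
\[
\frac d{dt}\|D^\alpha\theta_2\|_2^2+I_1^2\le I_2^2+\|D^\alpha\theta_2\|_2^2+C\|D^\alpha G\|_2^2.
\]
Let $M'$ be the least constant with $\|D^\alpha\theta_2(t)\|_2^2+\int_0^tI_1^2\le M'^2c_{n+2}(t)^2$ for $n\le N-2$ and $t\le T$. By \eqref{G},
\[
M'^2\le\big(A^{-2}+(2\lambda)^{-1}\big)M'^2+CK^2.
\]
Thus $M'\le CK$.

\medskip\noindent{\bf Step 3. Pointwise bounds.}
The two previous steps, \eqref{M} and $\dv W=0$ give
\[
\e\|\nabla W\|_{n,2}\le CKc_{n+2}\qquad(n\le N-2).
\]
With \eqref{sob}, this proves $\|W\|_{X_N}\le CK$. It also gives $\sup_t\|G\|_{2,2}\le CK$, by \eqref{stokes} and \eqref{G}. Hence $\|G(t,x,\cdot)\|_{L^2_y}\le CK$ for all $t,x$. The Dirichlet heat kernel in $y$, after one integration by parts, yields
\[
|\theta_2|\le C\e^{-\frac12}K\int_0^t(t-t')^{-\frac34}dt'.
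\]
Also $|\theta_1|\le\e\sup|g|\le C\e^{-1/2}K$. Consequently $\|\nabla W\|_\infty\le C\e^{-3/2}K$. This completes the proof of Proposition \ref{lin}. \qed

\section{Construction of the approximate solution}

\begin{Proposition}\label{app}
Assume (H1) and $W_0=0$. There is $U^a$ satisfying (H3) with $\e^q=\e^{1/2}\max(\delta^2,\e)$, such that $W^a-\delta(u^p,0)=O(\delta\e)$ in $L^2\cap L^\infty$.
\end{Proposition}

\begin{proof}
Along a trajectory of $\overline{u^e}$, equation \eqref{P} has the form
\[
\pa_tu+\mathsf B(t)u+\mathsf s(t)z\pa_zu=\pa_z^2u,
\]
with a matrix $\mathsf B$ and a scalar $\mathsf s$. Let $\mathsf P'=-\mathsf B\mathsf P$ and $\mathsf j'=-\mathsf s\mathsf j$, with $\mathsf P(0)=I$ and $\mathsf j(0)=1$. The substitution $u=\mathsf P(t)\tilde u(\int_0^t\mathsf j^2,\mathsf jz)$ gives the heat equation for $\tilde u$ with a Neumann condition. Hence
\[
u^p(t,x,z)=\int_0^t\frac{\mathsf b(t,t',x)}{\sqrt{t-t'}}\exp\Big(-\frac{\mathsf a(t,t',x)z^2}{t-t'}\Big)dt'.
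\]
Here $\mathsf b$ is bounded in every $H^m(\Gamma)$, and $\mathsf a\ge c>0$ is bounded together with each of its $x$-derivatives. It follows that $\pa_zu^p\in L^\infty_tL^2$ and
\begin{equation}\label{up}
\|z^k\pa_z^ku^p(t,\cdot,z)\|_{H^m(\Gamma)}\le C_{k,m}e^{-cz^2}.
\end{equation}

Let $\Psi=\int_z^\infty u^p\,dz'$. With $z=y/\e$, define
\[
W^a_h=\delta u^p-\delta\e e^{-y}\overline\Psi,\qquad W^a_d=\delta\e\dv_x\big(\Psi-e^{-y}\overline\Psi\big).
\]
This field is admissible and vanishes at $t=0$. By \eqref{up}, it satisfies the first bound of (H3) and the last assertion of the proposition.

Integrating \eqref{P} in $z$ shows that $(\pa_t-\pa_z^2)\Psi$ satisfies \eqref{up}. Since $\overline{\pa_z^2\Psi}=-\beta\overline{u^e}$, the function $\pa_t\overline\Psi$ is bounded in every $H^m(\Gamma)$. Thus $\cL$ maps the terms of $W^a$ with the factor $\delta\e$ to $O(\delta\e)$ in each norm $\|\cdot\|_{m,2}$.

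By \eqref{P}, the tangential part of $\cL(u^p,0)$ is
\[
(u^e-\overline{u^e})\cdot\nabla_xu^p+u^p\cdot\nabla_x(u^e-\overline{u^e})+\Big(\frac{v^e}y-\overline{\pa_yv^e}\Big)z\pa_zu^p-\e^2\Delta_xu^p,
\]
and its normal part is $u^p\cdot\nabla_xv^e$. By Taylor's formula, each term contains a factor $y=\e z$ or $\e^2$. Using \eqref{prod} for $W^a\cdot\nabla W^a$, we obtain
\[
\|R^a\|_{m,2}\le C_m\big(\delta\e+\delta^2\e^{\frac12}+\e^2\big).
\]
On the boundary the terms of order $\kappa$ cancel, and
\[
\cB U^a=\overline{\pa_yu^e}+\delta\e\overline\Psi-\beta\kappa\delta\big(\overline{u^p}-\e\overline\Psi\big).
\]
So $\e^{3/2}|\cB U^a|_m\le C_m\e^{1/2}(\e+\delta^2)$. Finally $\delta\e\le\e^{1/2}\max(\delta^2,\e)$.
\end{proof}

\section{Instability beyond the Gevrey class $1/\gamma$}

In this section $\Omega=\T\times\R_+$ and $0<\gamma\le1$. We drive a shear layer from rest to a Rayleigh unstable profile. We then add a wave of frequency $1/\e$ and amplitude $e^{-c\kappa}$, which is small in the classes under consideration, and show that it grows to the size of the layer. The rescaling is Grenier's \cite{G}. The control of the vorticity by the growing velocity follows the idea of Bardos, Guo and Strauss \cite{BGS}. Since the growth lasts for about $\kappa$ e-folding times, we use an invariant cone instead of an asymptotic expansion.

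We write $\curl w=\pa_2w_1-\pa_1w_2$. For admissible $w$ we have $\|\nabla w\|_2=\|\curl w\|_2$ and
\begin{equation}\label{interp}
\|w\|_\infty\le C\big(r\|\curl w\|_\infty+r^{-1}\|w\|_2\big),\qquad0<r\le1.
\end{equation}
For \eqref{interp}, extend $w_1$ evenly and $w_2$ oddly, and apply the interior elliptic estimate on discs of radius $r$.

\subsection{Unstable profiles generated from rest}

The rescaled variables are $(X,z)\in\T\times\R_+$. A \emph{profile} is the restriction to $z\ge0$ of a real Schwartz function. For a profile $\cU$, let
\[
L_{\cU}w=-\PP(\cU\pa_Xw+w_2\cU'e_1).
\]
This operator preserves the space $H_k$ of admissible $L^2$ fields of the form $e^{ikX}w(z)$, and it vanishes on $H_0$. On $H_k$ it is bounded, and it depends continuously on $\cU\in W^{1,\infty}$. Its first term is skew-adjoint. Its second term is compact, because $\pa_zw_2=-ikw_1$ and $\cU'$ decays. Hence its spectrum in the open right half plane consists of isolated eigenvalues of finite multiplicity.

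We call $\cU$ \emph{unstable} if there is such an eigenvalue on $H_1$. This property is open in $W^{1,\infty}$, and it is preserved under multiplication by positive constants.

The solution of the heat equation with zero initial value and Neumann datum $g(t)$ is
\[
\Theta_g(t,z)=-\int_0^t\frac{e^{-z^2/4(t-t')}}{\sqrt{\pi(t-t')}}\,g(t')\,dt'.
\]

\begin{Lemma}\label{prof}
Every Gevrey class of index greater than $1$ contains an unstable profile in $C_c^\infty(0,2)$. Given $0\le t_-<t_+$, there is $g\in C_c^\infty(t_-,t_+)$ such that $\Theta_g(t_+)$ is unstable.
\end{Lemma}

\begin{proof}
Let $\operatorname{Im}c>0$. The field $e^{iX}(\psi',-i\psi)$ is an eigenvector with eigenvalue $-ic$ if $\psi\ne0$ vanishes at $0$, decays, and solves Rayleigh's equation $(\cU-c)(\psi''-\psi)=\cU''\psi$. Put $\psi=(\cU-c)F$. The equation becomes
\[
F'=(\cU-c)^{-2}G,\qquad G'=(\cU-c)^2F,
\]
and we take $F(0)=0$, $G(0)=1$. If $\cU$ vanishes for $z\ge2$, decay means that $G(2)+c^2F(2)=0$. For $\cU=1_{[0,1]}$ this holomorphic function of $c$ equals
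\[
e\big(\cosh1+c^2(1-c)^{-2}\sinh1\big).
\]
It vanishes at $c=i\sqrt{\coth1}/(1+i\sqrt{\coth1})$, which has positive imaginary part. Approximate $1_{[0,1]}$, boundedly and almost everywhere, by Gevrey functions supported in $(0,2)$. The corresponding functions of $c$ converge locally uniformly in $\operatorname{Im}c>0$. Hurwitz's theorem gives the first claim.

Regard the functions $\Theta_g(t_+)$ as even elements of $H^2(\R)$. They form a linear space whose closure contains $e^{-z^2/4t}$ for $0<t<t_+-t_-$. If an even $\psi\in H^2$ is orthogonal to these Gaussians, then
\[
\int_0^\infty(1+\xi^2)^2\hat\psi(\xi)e^{-t\xi^2}d\xi=0
\]
on an interval of $t$. Uniqueness for the Laplace transform gives $\psi=0$. The space is therefore dense among even $H^2$ functions, and the second claim follows by openness.
\end{proof}

\subsection{Growth of exponentially small perturbations}

Given a smooth bounded shear $\cV(\tau,z)$, consider admissible solutions of
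\begin{equation}\label{w}
\left\{\begin{aligned}
&\pa_\tau w+\cV\pa_Xw+w_2\cV'e_1+w\cdot\nabla w+\nabla p=\nu\Delta w+\Phi,\\
&\pa_zw_1=bw_1\quad\text{on }z=0.
\end{aligned}\right.
\end{equation}
Primes on $\cV$ denote $z$-derivatives. With $\jz=(1+z^2)^{1/2}$, put
\[
\dist(\cV,\cU)=\max_{0\le i\le2}\|\jz^{i-1}\pa_z^i(\cV-\cU)\|_\infty,\qquad
\|w\|_*=\|w\|_2+\|\jz\curl w\|_2+\|\curl w\|_\infty.
\]

Let $\cU$ be unstable and $L=L_{\cU}$. Let $\lambda_0$ be an eigenvalue on $H_1$ with $\operatorname{Re}\lambda_0>0$, and let $\phi^*\in H_1$ be a corresponding eigenvector of the adjoint. We make three choices.
\begin{itemize}
\item We fix $\sigma\in(0,\operatorname{Re}\lambda_0)$ which is not the real part of an eigenvalue on any $H_k$.
\item We fix $\phi=\operatorname{Re}\,(e^{iX}(\psi',-i\psi))$ with $\langle\phi,\phi^*\rangle\ne0$, where $\psi$ is odd and $\hat\psi\in C_c^\infty(\R)$. This is possible because such $\psi$ are dense in $H^1_0(\R_+)$. Note that
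\begin{equation}\label{band}
\|\pa^\alpha\phi\|_2\le C^{|\alpha|+1}.
\end{equation}
\item We fix a real $\rho\in C_c^\infty(0,1)$ with $\int e^{-\lambda_0\tau}\rho'(\tau)\,d\tau\ne0$.
\end{itemize}

\begin{Proposition}\label{inst}
There are $\eta,a_0,c_*,z_0>0$, depending only on these choices and on $\beta$, with the following property. Let $0<a\le a_0$, $0<\nu\le\eta^2$, $|b|\le|\beta|$ and $\tau_1=\sigma^{-1}\log(1/a)$. Assume $\dist(\cV(\tau),\cU)\le\eta$ on $[0,\tau_1]$. Let $w$ solve \eqref{w}, where either
\begin{itemize}
\item[(i)] $w(0)=a\phi$ and $\Phi=0$, or
\item[(ii)] $w(0)=0$ and $\Phi=a\rho'\phi+a\tilde\Phi$, with $\|\tilde\Phi\|_*\le\eta$ and $\tilde\Phi=0$ for $\tau\ge1$.
\end{itemize}
Then $\|w_2(\tau)\|_{L^2(\T\times(0,z_0))}\ge c_*$ for some $\tau\in[1,\tau_1]$.
\end{Proposition}

\begin{proof}
The constants $C,c$ are independent of $\eta,a,\nu,b$. We choose $\eta$ small first, and then $a_0$. Let
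\[
M(\tau)=\max\Big\{ae^{\sigma\tau},\ \sup_{\tau'\le\tau}e^{\sigma(\tau-\tau')}\|w(\tau')\|_2\Big\}.
\]
The function $e^{-\sigma\tau}M$ is nondecreasing. Let $\tau_*\le\tau_1$ be the first time at which $M=\eta$. We work on $[0,\tau_*]$. The energy inequality gives $M(\tau)\le Cae^{C\tau}$. Hence $M(1)\le Ca$, and $\tau_*\to\infty$ as $a\to0$.

\medskip\noindent{\bf Step 1. Vorticity estimates.}
Let $\omega=\curl w$ and $\mathcal T=\pa_\tau+(\cV e_1+w)\cdot\nabla-\nu\Delta$. Then
\[
\mathcal T\omega=\curl\Phi-w_2\cV'',\qquad\omega|_{z=0}=bw_1.
\]
Put $M_\infty(\tau)=\sup_{\tau'\le\tau}e^{\sigma(\tau-\tau')}\|w(\tau')\|_\infty$. The maximum principle gives $\|\omega\|_\infty\le C(a+M_\infty)$. By \eqref{interp},
\[
M_\infty\le Cr(M+M_\infty)+Cr^{-1}M.
\]
Fixing $r$ small, we get $\|w\|_\infty\le CM\le C\eta$.

As in \cite{MR,TWZ}, we modify the vorticity so that it vanishes on the boundary. The function $\zeta=\omega-be^{-z}w_1$ satisfies
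\[
\mathcal T\zeta=\curl\Phi-w_2\cV''-be^{-z}\big(\Phi_1-w_2\cV'-\pa_Xp-w_1w_2+2\nu\pa_zw_1-\nu w_1\big).
\]
As in Lemma \ref{pres},
\[
\nabla p=\QQ(\Phi-2w_2\cV'e_1-w\cdot\nabla w)+\nu\QQ\Delta w,\qquad\|\QQ\Delta w\|_2\le|b|\|\nabla w\|_2.
\]
Since $\|\nabla w\|_2\le\|\zeta\|_2+CM$ and $\jz|\cV''|\le C$, we obtain $\|\jz\mathcal T\zeta\|_2\le CM+C\eta\|\zeta\|_2$. Multiply the equation by $\jz^2\zeta$ and integrate. For small $\eta$,
\[
\frac d{d\tau}\|\jz\zeta\|_2^2+\nu\|\nabla\zeta\|_2^2\le\sigma\|\jz\zeta\|_2^2+CM^2.
\]
Gronwall's inequality and $M(\tau')\le e^{-\sigma(\tau-\tau')}M(\tau)$ now give
\begin{equation}\label{vort}
\|\jz\omega(\tau)\|_2^2+\nu\int_0^\tau\|\nabla\omega\|_2^2\le CM(\tau)^2.
\end{equation}

\medskip\noindent{\bf Step 2. Reduction to the Rayleigh operator.}
Write $\pa_\tau w=Lw+\Phi^0+E$, with $\Phi^0=0$ in case (i) and $\Phi^0=a\rho'\phi$ in case (ii). With $\mathcal W=\cV-\cU$,
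\[
E=\PP\big(\nu\Delta w-w\cdot\nabla w+\Phi-\Phi^0-\mathcal W\pa_Xw-w_2\mathcal W'e_1\big).
\]
We have $|\Delta w|=|\nabla\omega|$ and
\[
\mathcal W\pa_Xw=\nabla(\mathcal Ww_1)-(\mathcal W'w_1+\mathcal W\omega)e_2.
\]
Since $|\mathcal W|\le\eta\jz$, $|\mathcal W'|\le\eta$ and $\nu^{1/2}\le\eta$, Step 1 yields
\begin{equation}\label{Esmall}
\int_{\max(\tau-1,0)}^\tau\|E\|_2\le C\eta M(\tau).
\end{equation}

Let $\Pi$ be the projection onto the modes $|k|\le k_0$. By \eqref{vort}, we can fix $k_0\ge1$, independently of $\eta$, so that
\begin{equation}\label{high}
\|w-\Pi w\|_2\le k_0^{-1}\|\omega\|_2\le M/4.
\end{equation}
On the range of $\Pi$, the operator $L$ is bounded and has no spectrum with real part $\sigma$. Let $\Pi=\Pi_++\Pi_-$ be the corresponding Riesz decomposition. The range of $\Pi_+$ has finite dimension. For some $\sigma_1>0$ and some norm $|\cdot|$ on this range,
\[
|e^L\Pi_+w|\ge e^{\sigma+\sigma_1}|\Pi_+w|,\qquad\|e^{\tau L}\Pi_-\|\le Ce^{(\sigma-\sigma_1)\tau}.
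\]
Duhamel's formula and \eqref{Esmall}, summed over unit intervals, give
\begin{equation}\label{minus}
\|\Pi_-w(\tau)\|_2\le Cae^{(\sigma-\sigma_1)\tau}+C\eta M(\tau).
\end{equation}
For integers $j\ge1$ and $j\le\tau\le\min(j+1,\tau_*)$, they also give
\begin{equation}\label{plus}
|\Pi_+w(\tau)-e^{(\tau-j)L}\Pi_+w(j)|\le C\eta M(\tau).
\end{equation}

\medskip\noindent{\bf Step 3. The unstable part dominates.}
Let $m_j=|\Pi_+w(j)|$. By the choice of $\phi$ and $\rho$, the pairing of $e^Lw(0)+\int_0^1e^{(1-\tau)L}\Phi^0d\tau$ with $\phi^*$ is a fixed nonzero multiple of $a$. Since $\phi^*$ annihilates the range of $\Pi_-$ and $M(1)\le Ca$, we have $m_1\ge ca$ for small $\eta$.

Suppose that $e^{-\sigma i}m_i$ is nondecreasing for $1\le i\le j$, where $j\le\tau_*$. Then $a\le Ce^{-\sigma j}m_j$. For every $\tau\le\min(j+1,\tau_*)$, the bound $M(1)\le Ca$ and \eqref{high}--\eqref{plus} imply
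\[
\|w(\tau)\|_2\le Ce^{\sigma(\tau-j)}m_j+\big(\tfrac14+C\eta\big)M(\tau).
\]
Taking the weighted supremum and absorbing the last term, we find
\begin{equation}\label{cone}
M(\tau)\le Ce^{\sigma(\tau-j)}m_j,
\end{equation}
with $C$ independent of $j$. If $j+1\le\tau_*$, then \eqref{plus} gives
\[
m_{j+1}\ge(e^{\sigma+\sigma_1}-C\eta)m_j\ge e^\sigma m_j.
\]
By induction, \eqref{cone} holds for $j=\lfloor\tau_*\rfloor$. For this $j$, using $M(\tau_*)=\eta$ and \eqref{minus},
\[
m_j\ge c\eta,\qquad\|\Pi_-w(j)\|_2\le C\eta(e^{-\sigma_1j}+\eta).
\]

A field in the range of $\Pi_+$ with zero second component belongs to $H_0$. It is then annihilated by $L$, and so it is zero. By finite dimensionality, there is $z_0$ such that $\|w_2\|_{L^2(\T\times(0,z_0))}\ge c|w|$ on this range. As $\Pi$ is also an orthogonal projection on $L^2(\T\times(0,z_0))$,
\[
\|w_2(j)\|_{L^2(\T\times(0,z_0))}\ge c\eta-C\eta(e^{-\sigma_1j}+\eta).
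\]
This is at least $c\eta/2$ when $\eta$, and then $a_0$, are small enough.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

We take $1/\e\in\mathbb N$. The inequality $\xi^m\le m!\,e^\xi$ shows that, for every $r>0$,
\begin{equation}\label{cost}
e^{-r\kappa}\e^{-m}\le e^{-r\kappa/2}\Big(\frac2{\gamma r}\Big)^{m/\gamma}m!^{1/\gamma}.
\end{equation}

\medskip\noindent{\bf Step 1. The profiles.}
For (a), let $t_n=2^{-n}$. By Lemma \ref{prof}, choose $g_n\in C_c^\infty(t_{n+1},t_n)$, $n\ge1$, with $\Theta_{g_n}(t_n)$ unstable. Multiply the $g_n$ by positive constants which decrease fast enough. By openness, we can arrange that $g=\sum g_n$ is smooth and flat at $0$, and that each profile
\[
\cU_n:=\Theta_g(t_n)=\sum_{j\ge n}\Theta_{g_j}(t_n)
\]
is unstable.

For (b), choose $g\in C_c^\infty(0,t_*)$ with $\Theta_g(t_*)$ unstable. Put $\cU_n=\Theta_g(t_*)$ for all $n$, and let $t_n$ decrease strictly to $t_*$, with $t_0$ close to $t_*$.

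In both cases write $\Theta=\Theta_g$. Let $\sigma_n,\phi_n,\rho_n,\eta_n,c_{*,n},z_{0,n}$ be the objects attached to $\cU_n$ in Section 6.2. In case (b) they do not depend on $n$. Choose $0<l_n<t_{n-1}-t_n$ such that
\[
\dist(\Theta(t),\cU_n)\le\eta_n/2\qquad\text{for }t_n\le t\le t_n+l_n.
\]

\medskip\noindent{\bf Step 2. The shear flow.}
Let $\chi(y)=e^{-y^2}$, and put
\[
h=g/\beta\quad\text{if }\gamma<1,\qquad h=g/\beta-\Theta(t,0)\quad\text{if }\gamma=1.
\]
The solution of \eqref{NS} with zero datum and force $h'\chi e_1$ is
\[
U^{sh}=\big(h(t)\chi(y)+\delta\Theta^\e(t,y/\e)\big)e_1.
\]
Here $D=\Theta^\e-\Theta$ vanishes at $t=0$ and solves
\[
(\pa_t-\pa_z^2)D=\e\kappa^{-1}h\chi''(\e z),\qquad(\pa_z-\beta\delta)D|_{z=0}=\beta h-g+\beta\delta\Theta(t,0).
\]
The source is $O(\kappa^{-1}\jz^{-1})$. The boundary datum is $O(\delta)$ if $\gamma<1$, and zero if $\gamma=1$. The same is true of their time derivatives, and both are flat at $t=0$. Comparison with multiples of $e^{Ct}(1+(|\beta|+1)z)^{-1}$ shows that $\jz(|D|+|\pa_tD|)\to0$ uniformly. The equation gives the same for $\jz\pa_z^2D$, and interpolation gives $\pa_zD\to0$ uniformly. Set
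\[
\cV_0=\delta^{-1}h(t)\big(\chi(\e z)-1\big),\qquad\cV=\cV_0+\Theta^\e.
\]
Since $\dist(\cV_0,0)\le C/\kappa$, we conclude that $\sup_{t\le1}\dist(\cV,\Theta)\to0$ as $\e\to0$.

\medskip\noindent{\bf Step 3. One perturbation.}
Fix $n$, and put
\[
\tau=\kappa(t-t_n),\qquad X=\e^{-1}\Big(x-\int_0^th\Big),\qquad z=y/\e,\qquad a=e^{-\sigma_nl_n\kappa}.
\]
Define the admissible field $S_n^\e=\delta a\rho_n(\tau)\phi_n(X,z)$. By \eqref{band} and \eqref{cost}, there is $A_n'$, independent of $\e$, such that
\begin{equation}\label{seed}
\|\pa_t^j\pa^\alpha S_n^\e\|_2\le C_{n,j}\,\e^{-j}a^{\frac12}(A_n')^{|\alpha|}|\alpha|!^{1/\gamma}.
\end{equation}
The field $h\chi e_1+S_n^\e$ solves \eqref{E} with zero pressure and force $h'\chi e_1+f_n^\e$. Here $f_n^\e=\delta\kappa\Phi$, and
\[
\Phi=a\rho_n'\phi_n+a\rho_n\big(\cV_0\pa_X\phi_n+(\phi_n)_2\cV_0'e_1\big)+a^2\rho_n^2\,\phi_n\cdot\nabla\phi_n.
\]
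This has the form (ii) of Proposition \ref{inst}, with $\|\tilde\Phi\|_*\le C_n(\kappa^{-1}+a)$.

Let $U_n^\e=(u_n^\e,v_n^\e)$ solve \eqref{NS} with this force and zero datum. By uniqueness it is $2\pi\e$-periodic in $x$, and it equals $U^{sh}$ up to time $t_n$. Write $U_n^\e=U^{sh}+\delta w(\tau,X,z)$. Then $w$ solves \eqref{w} with $\nu=1/\kappa$, $b=\beta\delta$ and $w(0)=0$. Since $\tau_1=l_n\kappa$, Proposition \ref{inst} applies for all small $\e$. It gives a time $t_n'\in[t_n+\kappa^{-1},t_n+l_n]$ at which
\begin{equation}\label{lower}
\|v_n^\e(t_n')\|_{L^2(\T\times(0,\e z_{0,n}))}\ge c_{*,n}\,\delta\e^{\frac12}.
\end{equation}

\medskip\noindent{\bf Step 4. Superposition.}
We choose $\e_n\to0$ inductively, so small that Step 3 applies, and set
\[
U^e=h\chi e_1+\sum_{n\ge1}S_n^{\e_n}.
\]
The $S_n^{\e_n}$ have disjoint time supports, so $f=h'\chi e_1+\sum f_n^{\e_n}$. We impose two further conditions on $\e_n$.

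First, $\sup_m(A_n'/B_m)^m<\infty$ because $B_m\to\infty$. By \eqref{seed}, we can therefore require
\[
\|\pa_t^j\pa^\alpha S_n^{\e_n}\|_2\le2^{-n}B_{|\alpha|}^{|\alpha|}|\alpha|!^{1/\gamma}\qquad\text{for } j\le n\text{ and all }\alpha.
\]
Together with \eqref{seed} for the finitely many $n<j$, this gives \eqref{class}.

Second, at the fixed viscosity $\e_n^2$, the two-dimensional solution depends continuously in $C_tL^2$ on the force in $L^1_tL^2$. So there is $r_n>0$ such that any change of the force of size at most $r_n$ preserves half of the lower bound \eqref{lower}. We require
\[
\|f_n^{\e_n}\|_{L^1_tL^2}\le2^{-n}\min_{j<n}r_j.
\]

Now take $\e=\e_n$. The forces $f_j^{\e_j}$ with $j<n$ act only after the time $t_n'$. Those with $j>n$ have total size at most $r_n$. Also $v^e(t_n')=0$. Hence
\[
\|(v^{\e_n}-v^e)(t_n')\|_\infty\ge c_n'\,\e_n^{1-\gamma},\qquad c_n'=\frac{c_{*,n}}{2\sqrt{2\pi z_{0,n}}}.
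\]
In case (b), $c_n'$ does not depend on $n$. In case (a), $c_n'$ is known before $\e_n$ is chosen, so we may also require $\mu(\e_n)\le c_n'$. This proves (a) and (b).

\medskip\noindent{\bf Step 5. The unforced example.}
Let $\gamma<1$, and take an unstable $\cU\in C_c^\infty(0,2)$ of Gevrey class $1/\gamma$. Let $\Theta^\e$ now solve the heat equation with initial value $\cU$ and with $\pa_z\Theta^\e=\beta\delta\Theta^\e$ at $z=0$. Each $\pa_t^j\Theta^\e$ solves the same problem with initial value $\cU^{(2j)}$. So all derivatives of $\Theta^\e$ are bounded and decay rapidly in $z$, uniformly in $\e$ and $t\le1$. In particular $\dist(\Theta^\e(t),\cU)\le\eta$ for $t\le l_*$, where $l_*\in(0,1]$ is independent of $\e$.

For $l\le l_*$ and $a=e^{-\sigma l\kappa}$, define
\[
U^a=\delta\Theta^\e(t,y/\e)e_1+\delta a\phi(x/\e,y/\e),\qquad W_0=U^a(0).
\]
The first term solves \eqref{NS} exactly with $f=0$. If $l=l_*$, then (H2) holds with $s=1/\gamma$, by \eqref{band} and \eqref{cost}. If $l=1/\log\kappa$, then (H2) holds for every $s>1/\gamma$, because $\e^{-m}\le m!^s\exp(s\e^{-1/s})$ and $\e^{-1/s}=o(l\kappa)$. In both cases $a$ is smaller than every power of $\e$, so (H3) holds for every $q$.

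Write $U^\e=\delta\Theta^\e e_1+\delta w(\kappa t,x/\e,y/\e)$. Case (i) of Proposition \ref{inst} gives $\|v^\e(t_\e)\|_\infty\ge c\delta$ for some $t_\e\le l$. The normal component of $U^a$ is $O(\delta a)$. This proves (c). \qed

\section{Appendix}

For $\gamma<1$, Theorem \ref{sharp} concerns the shape of the layer. We record that, for $\gamma<\frac34$, uniform convergence to the Euler flow still holds without any Gevrey regularity.

\begin{Proposition}
Let $d=2$, $0<\gamma<\frac34$ and $W_0=0$. If $U^e\in L^\infty(0,T;H^3)$, $f\in L^\infty(0,T;L^2)$ and $\curl f\in L^1(0,T;L^\infty)$, then $\|U^\e-U^e\|_\infty\le C\e^{\frac34-\gamma}$ on $[0,T]$ for small $\e$.
\end{Proposition}

\begin{proof}
The energy estimate for \eqref{err}, with the boundary term bounded as in \eqref{bdry}, gives $\|W\|_2\le C\kappa\e^{3/2}$. Let $m=\sup_{t\le T}\|W\|_\infty$. As in \cite{CMR}, apply the maximum principle to $\curl U^\e$, whose boundary value is $\beta\kappa u^\e$. This gives $\|\curl W\|_\infty\le C\kappa(1+m)$. Inequality \eqref{interp} also holds on $\R^2_+$. With $r=\e^{3/4}$, it yields $m\le C\e^{3/4-\gamma}(1+m)$.
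\end{proof}

\end{document}
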